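\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Elliptic KZ Equations, Non-Stationary Calogero--Moser Model and Matsuo--Cherednik Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Matsuo--Cherednik correspondence for the elliptic Knizhnik--Zamolodchikov equations on $(\CC^n)^{\otimes N}$, where $n$ and $N$ are coprime and the Belavin $r$-matrix is the one attached to the root of unity $e^{2\pi\ii N/n}$. An explicit antisymmetric covector of theta functions sends each solution to a scalar solution of the non-stationary elliptic $N$-particle Calogero--Moser equation. We describe the image by differential equations of order $n$. In a sector of dimension $n^{N-1}$, which determines all the others, the map is bijective whenever the coupling constant is not a rational number from $[-1,0]$.
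\end{abstract}

\section{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations and the quantum Calogero--Moser model are related by the correspondence of Matsuo and Cherednik~\cite{Ma,Ch1}. One pairs a solution of the rational or trigonometric KZ system with a constant covector and obtains a Calogero--Moser wave function, the marked points becoming the particles. For generic parameters this identifies a first order matrix system with a scalar system of higher order. See~\cite{FV} for the inverse map and~\cite{ZZ} for the equations on $(\CC^n)^{\otimes N}$. The subject of this paper is the elliptic case of this correspondence.

Several elliptic results are known. Cherednik~\cite{Ch2} related the elliptic many-body problem to the double affine KZ equation, which is a system of infinite rank. In~\cite{EK} the non-stationary Calogero--Moser equation appears as an equation for one-point functions on the torus, but there the particles are the Cartan variables. The finite rank elliptic KZ system with the Belavin $r$-matrix~\cite{Be} was studied in~\cite{E,KT}. For this system the closest result is due to Levin, Olshanetsky and Zotov~\cite{LOZ}. Their quadratic identities for the $r$-matrix lead to a non-stationary Schr\"odinger equation with a \emph{matrix} potential. Unlike in the rational case, the matrices in this potential are not multiples of permutations, and the constant covector of Matsuo and Cherednik does not make it scalar. To our knowledge, neither a map to the scalar model nor an analogue of the isomorphism theorem has been found.

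Our strategy is to let the covector depend on the marked points. We take an antisymmetrized product $\omega$ of vector-valued theta functions. Its symmetries determine it up to a factor, so that identities for $\omega$ reduce to a check of poles. We prove that if $\Psi$ solves the elliptic KZ system with coupling constant $g$, then $\varphi=\omega\Psi$ satisfies
\begin{equation}\label{CM}
4\pi\ii K\frac{\partial\varphi}{\partial\tau}
=\sum_{i=1}^N\frac{\partial^2\varphi}{\partial z_i^2}-2c(c-1)\sum_{i<j}\wp(z_i-z_j)\,\varphi,
\qquad c=g+1,\quad K=\frac{cN}{n}.
\end{equation}
Here the ratio $K/c$ is fractional; for integer ratios integral solutions were obtained in~\cite{AL}. Then we find the higher equations which single out the image, and prove bijectivity. In this part we use the flat connection of Calaque, Enriquez and Etingof~\cite{CEE} and the finite-dimensional modules over the rational Cherednik algebra~\cite{BEG,CE}.

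The plan is the following. In Subsection~\ref{s21} we recall the elliptic KZ system. The covector $\omega$ is introduced in Subsection~\ref{s22}, and its pairing with solutions near a diagonal is described in Subsection~\ref{s23}. Equation~\eqref{CM} is proved in Subsection~\ref{s24} (Theorem~\ref{th1}). In Subsection~\ref{s31} we define the higher operators, and in Subsection~\ref{s32} we study the covectors which they produce from $\omega$. Subsection~\ref{s33} contains the isomorphism theorem (Theorem~\ref{th2}). Two examples are written out in Subsection~\ref{s34}.

\section{Elliptic KZ equations and Calogero--Moser equation}

In this section we construct the map to scalar functions. We fix coprime integers $n,N\ge2$ and put $k=N/n$. For $g\in\CC$ we always write $c=g+1$ and $K=ck$.

Let $\operatorname{Im}\tau>0$ and $\Gamma=\ZZ+\tau\ZZ$. Let $\theta$ be the odd Jacobi theta function and $\wp$ the Weierstrass function of $\Gamma$. Put $\rho=\theta'/\theta$ and consider the Kronecker function
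\[
\sigma(z,u)=\frac{\theta'(0)\theta(z+u)}{\theta(z)\theta(u)}=\frac1u+\rho(z)+u\sigma_1(z)+\cdots,
\qquad \sigma_1=\frac{\rho^2-\wp}{2}.
\]
It is $1$-periodic in $z$ and has residue $1$ at $z=0$. We need the classical formulae
\begin{gather}
\sigma(z+\tau,u)=e^{-2\pi\ii u}\sigma(z,u),\qquad 2\pi\ii\,\partial_\tau\sigma=\partial_z\partial_u\sigma,\label{kr1}\\
\sigma(z,u)\sigma(z,-u)=\wp(z)-\wp(u),\label{kr2}\\
\big(\rho(u_1)+\rho(u_2)+\rho(u_3)\big)^2=\wp(u_1)+\wp(u_2)+\wp(u_3)\quad\text{if } u_1+u_2+u_3=0.\label{kr3}
\end{gather}

Upper indices in brackets show the factors of $(\CC^n)^{\otimes N}$ on which a matrix acts, and $P^{(ij)}$ is the permutation of two factors. Matrices act on covectors from the right. We write $z_{ij}=z_i-z_j$ and $\partial_i=\partial/\partial z_i$. The coordinate vectors of $\CC^N$ are $\eps_i$, and $s_{ij}$ is a transposition of variables. The hypersurfaces $z_{ij}\in\Gamma$ are called \emph{diagonals}. A function is \emph{translation invariant} if it is annihilated by $\sum_i\partial_i$.

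\subsection{Belavin $r$-matrix and KZ system}\label{s21}

Let $e_a$, $a\in\ZZ/n\ZZ$, be the standard basis of $\CC^n$. Put
\[
Ae_a=e^{2\pi\ii a/n}e_a,\qquad Ce_a=e_{a+1},\qquad B=C^N.
\]
Then $AB=e^{2\pi\ii N/n}BA$, and this root of unity is primitive. Hence for each $\gamma=(a,b)\in(\ZZ/n\ZZ)^2$ there is a monomial $I_\gamma$ in $A$ and $B$, unique up to a factor, such that
\[
A^{-1}I_\gamma A=e^{2\pi\ii b/n}I_\gamma,\qquad B^{-1}I_\gamma B=e^{-2\pi\ii a/n}I_\gamma.
\]
The \emph{Belavin $r$-matrix} $r(z)$ and the matrix $m(z)$ are defined by the expansion
\[
\frac1n\sum_\gamma e^{2\pi\ii bz/n}\,\sigma\Big(z,u+\frac{a+b\tau}{n}\Big)\,I_\gamma\otimes I_\gamma^{-1}
=\frac1{nu}+r(z)+u\,m(z)+O(u^2).
\]
Both commute with $A\otimes A$ and $C\otimes C$. At $z=0$ the matrix $m$ is regular, and $r$ has a simple pole with residue $P^{(12)}$. Moreover,
\begin{equation}\label{rm}
r^{(21)}(-z)=-r^{(12)}(z),\qquad m^{(21)}(-z)=m^{(12)}(z),\qquad 2\pi\ii\,\partial_\tau r=\partial_zm.
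\end{equation}
The \emph{elliptic KZ system} is
\begin{gather}
\partial_i\Psi=gH_i\Psi,\qquad H_i=\sum_{j\ne i}r^{(ij)}(z_{ij}),\qquad i=1,\dots,N,\label{KZ}\\
2\pi\ii\,\partial_\tau\Psi=gH_0\Psi,\qquad H_0=\sum_{i<j}m^{(ij)}(z_{ij}).\label{KZt}
\end{gather}
Since $H_1+\dots+H_N=0$, its solutions are translation invariant.

Introduce the matrices and the linear functions
\begin{gather*}
\wh A_i=e^{-\pi\ii(N-1)/n}A^{(i)},\qquad \wh B_i=(-1)^{N-1}B^{(i)}(C^{-1})^{\otimes N},\\
\chi_i=\frac{2\pi\ii}{n}\sum_jz_{ij}+\frac{\pi\ii(N-1)}{n}\,\tau.
\end{gather*}
The matrices $\wh A_i$ and $\wh B_i$ have finite order. By~\eqref{kr1},
\begin{equation}\label{Hper}
\begin{aligned}
H_j(z+\eps_i)&=\wh A_i^{-1}H_j(z)\wh A_i, && 0\le j\le N,\\
H_j(z+\tau\eps_i)&=\wh B_i^{-1}\big(H_j(z)-\partial_j\chi_i\big)\wh B_i, && 1\le j\le N,\\
H_0(z+\tau\eps_i)&=\wh B_i^{-1}\big(H_0(z)-2\pi\ii H_i(z)+2\pi\ii\,\partial_\tau\chi_i\big)\wh B_i.
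\end{aligned}
\end{equation}
The next lemma is known~\cite{E,LOZ}. We include a proof in our normalization.

\begin{lemma}\label{flat}
The system \eqref{KZ}, \eqref{KZt} is compatible, and
\begin{equation}\label{square}
\sum_{i=1}^NH_i^2=2kH_0+2\sum_{i<j}\wp(z_{ij}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that an entire matrix function is conjugated by $\wh A_i$ and $\wh B_i$ under the shifts by $\eps_i$ and $\tau\eps_i$, for all $i$, and commutes with $C^{\otimes N}$. It is bounded, hence constant. It then commutes with all $A^{(i)}$ and $B^{(i)}$, so it is a scalar.

On the diagonal $z_1=z_2$ the matrices $H_0$, $H_1+H_2$, $H_3,\dots,H_N$ are regular and commute with $P^{(12)}$. Also $H_1-H_2=2P^{(12)}/z_{12}+h$, where $h$ is regular and anticommutes with $P^{(12)}$ on this diagonal. Therefore the commutators of $H_0,\dots,H_N$, and the difference of the two sides of~\eqref{square}, have no pole there. By~\eqref{Hper} the observation above applies to $[H_i,H_j]$ for $i,j\ge1$, and this traceless scalar is zero. After that it applies in the same way to $[H_i,H_0]$. Together with~\eqref{rm} this gives the compatibility.

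It also applies to the difference of the two sides of~\eqref{square}, so it remains to compare the normalized traces. Write $\rho_{ij}=\rho(z_{ij})$. For distinct $i,j,l$ the normalized traces of $m^{(ij)}$, $r^{(ij)}r^{(il)}$ and $(r^{(ij)})^2$ are
\[
\frac{\sigma_1(z_{ij})}{n},\qquad \frac{\rho_{ij}\rho_{il}}{n^2},\qquad \frac{\rho_{ij}^2}{n^2}+\Big(1-\frac1{n^2}\Big)\wp(z_{ij}).
\]
In the last one we used~\eqref{kr2} and the vanishing of the sum of $\wp$ over the non-zero $n$-torsion points. Finally, \eqref{kr3} gives
\[
\sum_i\Big(\sum_{j\ne i}\rho_{ij}\Big)^2=2\sum_{i<j}\big(\wp(z_{ij})+N\sigma_1(z_{ij})\big),
\]
and the traces agree.
\end{proof}

Let $V\subset(\CC^n)^{\otimes N}$ be spanned by the vectors $e_{a_1}\otimes\dots\otimes e_{a_N}$ with
\[
a_1+\dots+a_N\equiv N(N-1)/2\pmod n.
\]
This is an eigenspace of $A^{\otimes N}$ of dimension $n^{N-1}$. It is preserved by $H_j$, $\wh A_i$, $\wh B_i$ and $P^{(ij)}$. The powers of the symmetry $C^{\otimes N}$ carry $V$ to all the other eigenspaces. So nothing is lost if we consider only $V$-valued solutions, and we do so from now on.

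By~\eqref{Hper}, if $\Psi$ is a local solution, then so are
\begin{equation}\label{symPsi}
\wh A_i\Psi(z+\eps_i),\qquad e^{g\chi_i}\wh B_i\Psi(z+\tau\eps_i),\qquad -P^{(ij)}\Psi(s_{ij}z).
\end{equation}

\subsection{Antisymmetric covector}\label{s22}

Let $\Lambda$ be the set of $\mu\in\ZZ^N$ with $\sum_i\mu_i=N(N-1)/2$. Put $\bar\mu=\mu-\frac{N-1}{2}(1,\dots,1)$. If the residues of $\mu_1,\dots,\mu_N$ modulo $N$ form a permutation of $0,\dots,N-1$, let $\operatorname{sgn}\mu$ be its sign. Otherwise let $\operatorname{sgn}\mu=0$. Define the $V^*$-valued function
\begin{equation}\label{omega}
\omega(z,\tau)=\sum_{\mu\in\Lambda}\operatorname{sgn}\mu\;
\exp\Big(\frac{\pi\ii\tau}{nN}(\bar\mu,\bar\mu)+\frac{2\pi\ii}{n}(\bar\mu,z)\Big)\,
e^*_{\mu_1}\otimes\dots\otimes e^*_{\mu_N}.
\end{equation}
It is non-zero, entire in $z$ and translation invariant. Termwise differentiation gives
\begin{equation}\label{heat}
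4\pi\ii k\,\partial_\tau\omega=\Delta\omega,\qquad \Delta=\sum_i\partial_i^2.
\end{equation}

\begin{lemma}\label{unique}
For fixed $\tau$, the multiples of $\omega$ are exactly the entire translation invariant functions $\eta\colon\CC^N\to V^*$ such that
\begin{equation}\label{symom}
\eta(z+\eps_i)=\eta(z)\wh A_i,\quad
\eta(z+\tau\eps_i)=e^{-\chi_i}\eta(z)\wh B_i,\quad
\eta(s_{ij}z)=-\eta(z)P^{(ij)}.
\end{equation}
\end{lemma}

\begin{proof}
The first condition and the translation invariance mean that $\eta$ has a Fourier series of the form~\eqref{omega}, with some coefficients $\eta_\mu$ in place of $\operatorname{sgn}\mu$. The other two conditions read
\[
\eta_{\mu+N\eps_i-(1,\dots,1)}=(-1)^{N-1}\eta_\mu,\qquad \eta_{s_{ij}\mu}=-\eta_\mu.
\]
The function $\operatorname{sgn}\mu$ satisfies them. Conversely, they imply that $\eta_\mu$ is invariant under the shifts by $N(\eps_i-\eps_j)$. Thus $\eta_\mu=0$ if $\mu_i\equiv\mu_j\pmod N$ for some $i\ne j$. Any other $\mu$ is brought by such shifts to a permutation of $(0,\dots,N-1)$. Hence $\eta_\mu$ is proportional to $\operatorname{sgn}\mu$.
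\end{proof}

We consider the map $\Psi\mapsto\varphi=\omega\Psi$. By~\eqref{symom} it sends the solutions~\eqref{symPsi} to
\begin{equation}\label{symphi}
\varphi(z+\eps_i),\qquad e^{c\chi_i}\varphi(z+\tau\eps_i),\qquad \varphi(s_{ij}z).
\end{equation}

\subsection{Behaviour near a diagonal}\label{s23}

Consider a neighbourhood of a point with $z_1=z_2$ which lies on no other diagonal. Put $t=z_{12}$, $s=s_{12}$ and $P=P^{(12)}$.

\begin{lemma}\label{local}
Let $2g\notin\ZZ$. The system \eqref{KZ}, \eqref{KZt} has a basis of solutions of the form $t^{\pm g}u$, where $u$ is holomorphic and $u(sz)=\pm Pu(z)$. These functions $u$ form a basis of $V$ at every point. The corresponding scalar functions are
\begin{equation}\label{type}
\varphi=t^{\pm c}\psi,\qquad \psi\ \text{holomorphic},\qquad \psi(sz)=\pm\psi(z).
\end{equation}
\end{lemma}

\begin{proof}
The connection is flat and has a logarithmic pole along $t=0$ with non-resonant residue $gP$. So it has a basis of solutions $t^{\pm g}u$, where the functions $u$ form a holomorphic frame and $Pu=\pm u$ at $t=0$. The function $\pm t^{\pm g}Pu(sz)$ is a solution with the same leading term. By non-resonance it equals $t^{\pm g}u$.

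For the upper sign $\omega u$ is odd under $s$, and we take $\psi=\omega u/t$. For the lower sign $\omega u$ is even, and we take $\psi=t\,\omega u$.
\end{proof}

\subsection{Calogero--Moser equation}\label{s24}

\begin{theorem}\label{th1}
For every $g\in\CC$ and every solution $\Psi$ of \eqref{KZ}, \eqref{KZt}, the function $\varphi=\omega\Psi$ satisfies the non-stationary Calogero--Moser equation~\eqref{CM}.
\end{theorem}

\begin{proof}
Let $U=\sum_{i<j}\wp(z_{ij})$ and $\cL=4\pi\ii K\partial_\tau-\Delta+2c(c-1)U$. For all solutions $\Psi$ we have $\cL(\omega\Psi)=\eta\Psi$, where
\[
\eta=4\pi\ii K\partial_\tau\omega+2Kg\,\omega H_0-\Delta\omega
-\sum_{i=1}^N\big(2g(\partial_i\omega)H_i+g\,\omega\,\partial_iH_i+g^2\omega H_i^2\big)+2cg\,U\omega.
\]
This is a polynomial in $g$ of degree at most two. Its constant term vanishes by~\eqref{heat}, and its quadratic term vanishes by~\eqref{square}. Thus $\eta=g\eta_1$, where $\eta_1$ does not depend on $g$.

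First take $2g\notin\ZZ$. On translation invariant functions $\cL$ commutes with the transformations~\eqref{symphi}. For the second of them this follows from
\[
\sum_j(\partial_j\chi_i)\partial_j\varphi=2\pi\ii k\,\partial_i\varphi,\qquad
\sum_j(\partial_j\chi_i)^2=4\pi\ii k\,\partial_\tau\chi_i.
\]
Hence $\eta$ satisfies~\eqref{symom}. A function~\eqref{type} has the form $t^aw$, where $a\in\{c,1-c\}$ and $w$ is holomorphic and even in $t$. We have $\Delta=2\partial_t^2+\Delta'$, where $\Delta'$ acts along the diagonal. Since $a(a-1)=c(c-1)$ and $t^{-1}\partial_tw$ is holomorphic, $t^{-a}\cL(t^aw)$ is holomorphic. So $\eta u$ is holomorphic for every member $u$ of the frame of Lemma~\ref{local}, and $\eta$ has no pole along $t=0$. By~\eqref{symom} it has no poles at all. Lemma~\ref{unique} now gives
\[
\eta_1=e(\tau)\,\omega
\]
with a holomorphic scalar function $e(\tau)$.

To show that $e=0$ we take $g=-1$. Then $c=K=0$, and every $\varphi=\omega\Psi$ satisfies $\Delta\varphi=e\varphi$. The residue $-P$ is diagonalizable with eigenvalues $\pm1$. Hence near $t=0$ we have $\varphi=v+w\log t$, where $v$ and $w$ have at most poles along $t=0$. The equation splits into
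\[
(\Delta-e)w=0,\qquad (\Delta-e)v=2t^{-2}w-4t^{-1}\partial_tw.
\]
The operator $\Delta-e$ raises the order of a pole by two. So $w$ has no pole, and then $v$ has no pole. Therefore the right hand side of the second equation is holomorphic, which means $w=\partial_tw=0$ at $t=0$. The first equation then gives $w=0$.

Thus every $\varphi$ is holomorphic at the generic points of this diagonal, and by~\eqref{symphi} at the generic points of all diagonals. It therefore extends to a single-valued holomorphic function on $\CC^N\times\{\operatorname{Im}\tau>0\}$. These functions form a non-zero finite-dimensional space, on which the commuting shifts by $\eps_i$ and $\tau\eps_i$ act.

Take a joint eigenfunction of the shifts. As an entire function of $z$ with constant multipliers, it equals $b(\tau)e^{(p(\tau),z)}$ on an open set of values of $\tau$, with $b\ne0$. The multipliers $e^{p_i}$ and $e^{\tau p_i}$ do not depend on $\tau$, whence $p=0$. So $e(\tau)=(p,p)=0$ on an open set, and hence everywhere. Consequently $\eta=0$ for all $g$.
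\end{proof}

\section{Higher equations and the correspondence}

Equation~\eqref{CM} has an infinite-dimensional space of solutions. In the rational and trigonometric cases the image of the Matsuo--Cherednik map is cut out by the higher Hamiltonians. Here their role is played by $N$ operators of order $n$, which contain no derivative in $\tau$. Until Theorem~\ref{th2} the modulus $\tau$ is fixed.

\subsection{Dunkl operators and scalar operators}\label{s31}

Let $\cP=\CC[y_1,\dots,y_N]/(y_1+\dots+y_N)$. The Dunkl operators
\[
T_i=\frac{\partial}{\partial y_i}-\frac1N\sum_j\frac{\partial}{\partial y_j}
-\frac nN\sum_{j\ne i}\frac{1}{y_i-y_j}(1-s_{ij})
\]
commute and lower the degree. Together with $y_i$ and $s_{ij}$ they define the polynomial representation of the rational Cherednik algebra. Let $q_i\in\cP$ be the coefficient of $u^n$ in the series
\[
\frac{1}{1-uy_i}\prod_{j=1}^N(1-uy_j)^{n/N}.
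\]
These singular polynomials go back to Dunkl~\cite{D}. We use the following known result, in which the coprimality of $n$ and $N$ is essential.

\begin{lemma}[\cite{BEG,CE}]\label{BEG}
The ideal $J=(q_1,\dots,q_N)$ has codimension $n^{N-1}$ in $\cP$. It is stable under all $y_i$, $T_i$, $s_{ij}$, and it contains every proper subspace of $\cP$ with this property.
\end{lemma}

Put $x_i=-KT_i$. Then
\begin{equation}\label{xy}
[x_i,y_j]=c\,(1/n-s_{ij}),\qquad i\ne j.
\end{equation}
Let $\wt\sigma(z,u)=\sigma(z,u)-1/u$, regarded as a power series in $u$. Define operators on $\cP$ by
\[
Y_i(z)=y_i+c\sum_{j\ne i}\wt\sigma(z_{ij},x_i-x_j)\,s_{ij}.
\]
On each polynomial the series terminates. Note that $\sum_iY_i=0$.

\begin{lemma}[\cite{CEE}]\label{CEE}
One has $[Y_i,Y_j]=0$ and $\partial_iY_j=\partial_jY_i$.
\end{lemma}

This is the flatness of the universal KZB connection, taken in the representation $\cP$. In the notation of~\cite{CEE} the coefficients of that connection are $-y_i+\sum_{j\ne i}\wt\sigma(z_{ij},\operatorname{ad}x_i)(t_{ij})$ with $t_{ij}=[x_i,y_j]$. By~\eqref{xy} they equal $-Y_i+\frac cn\sum_{j\ne i}\rho(z_{ij})$, and the scalar terms form a closed $1$-form.

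Let $\mathcal O$ be the ring of translation invariant meromorphic functions with poles only on the diagonals. Let $\mathcal D$ be the ring of differential operators over $\mathcal O$, modulo $\sum_i\partial_i$. By Lemma~\ref{CEE} the operators $\partial_i+Y_i$ make $\mathcal O\otimes\cP$ a $\mathcal D$-module. Since $Y_i-y_i$ does not raise the degree, this module is freely generated by $1$. So for each $f\in\mathcal O\otimes\cP$ there is a unique $D_f\in\mathcal D$ which sends $1$ to $f$.

Explicitly, $D_f$ is $\mathcal O$-linear in $f$, and for $f\in\cP$ it is computed by the recursion
\begin{equation}\label{rec}
D_1=1,\qquad D_{y_if}=\partial_i\circ D_f-c\sum_{j\ne i}D_{\wt\sigma(z_{ij},x_i-x_j)s_{ij}f}.
\end{equation}
For homogeneous $f$ we have $D_f=f(\partial)+{}$terms of lower order. The operator $D_f$ depends polynomially on $c$. It is invariant under the shifts by $\eps_i$, and $s_{ij}D_fs_{ij}=D_{s_{ij}f}$. For the remaining shifts put $E_i=e^{2\pi\ii x_i}$.

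\begin{lemma}\label{cov}
Let $\varphi$ be translation invariant and $\wt\varphi(z)=e^{c\chi_i}\varphi(z+\tau\eps_i)$. Then for $f\in\cP$
\[
(D_{E_if}\,\wt\varphi)(z)=e^{c\chi_i}(D_f\varphi)(z+\tau\eps_i).
\]
\end{lemma}

\begin{proof}
Let $j\ne i$ and $u=x_j-x_i$. From~\eqref{xy} and~\eqref{kr1} we obtain
\begin{gather*}
E_iy_jE_i^{-1}=y_j+\frac{2\pi\ii c}{n}-c\,\frac{1-e^{-2\pi\ii u}}{u}\,s_{ij},\\
E_i\,\wt\sigma(z_{ji}-\tau,u)s_{ij}\,E_i^{-1}=\Big(\wt\sigma(z_{ji},u)+\frac{1-e^{-2\pi\ii u}}{u}\Big)s_{ij}.
\end{gather*}
The other terms of $Y_j$ commute with $E_i$. Therefore
\[
Y_j(z)=E_iY_j(z+\tau\eps_i)E_i^{-1}+c\,\partial_j\chi_i.
\]
The same holds for $j=i$, because both sides sum to zero over $j$.

By~\eqref{rec}, the functional $v(z)\colon f\mapsto(D_f\varphi)(z)$ is the unique solution of $\partial_jv=vY_j$ whose value on $1\in\cP$ is $\varphi$. The last formula shows that $e^{c\chi_i}v(z+\tau\eps_i)E_i^{-1}$ is a solution too. Its value on $1$ is $\wt\varphi$, which proves the lemma.
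\end{proof}

\subsection{Derived covectors}\label{s32}

For $f\in\cP$ define a meromorphic $V^*$-valued function $\omega_f$ by requiring
\[
D_f(\omega\Psi)=\omega_f\Psi
\]
for all solutions $\Psi$ of~\eqref{KZ}. Extending the notation $\mathcal O$-linearly, we have
\begin{equation}\label{recom}
\omega_1=\omega,\qquad \partial_i\omega_f+g\,\omega_fH_i=\omega_{Y_if}.
\end{equation}
Thus $\omega_f$ is polynomial in $g$ and holomorphic off the diagonals. From~\eqref{symPsi}, \eqref{symphi} and Lemma~\ref{cov} we get
\begin{equation}\label{symf}
\begin{gathered}
\omega_f(z+\eps_i)=\omega_f(z)\wh A_i,\qquad
\omega_f(z+\tau\eps_i)=e^{-\chi_i}\omega_{E_if}(z)\wh B_i,\\
\omega_f(s_{ij}z)=-\omega_{s_{ij}f}(z)P^{(ij)}.
\end{gathered}
\end{equation}
Although the order of $D_f$ may be arbitrarily large, the poles of $\omega_f$ stay simple.

\begin{lemma}\label{poles}
Let $g\ne-1/2$. Fix $z_2,\dots,z_N$ distinct modulo $\Gamma$ and an index $j\ge2$. Put $t=z_{1j}$ and $P=P^{(1j)}$. There is a matrix $L$ such that for every $f\in\cP$
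\begin{equation}\label{ab}
\omega_f=\frac{\alpha}{t}+\beta+O(t),\qquad \alpha(1+P)=0,\qquad (\alpha L+\beta)(1+P)=0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $j=2$. Suppose first that $2g\notin\ZZ$, and let $\varphi$ be of the form~\eqref{type}. The functions $\psi_f=t^{\mp c}D_f\varphi$ are meromorphic and satisfy $\psi_f(sz)=\pm\psi_{sf}(z)$.

We claim that they are holomorphic, and use induction on $\deg f$. All coefficients of the series $\wt\sigma(t,u)-1/t$ are regular at $t=0$. So~\eqref{rec} gives
\[
\psi_{y_1f}=\frac ct\,(\pm\psi_f-\psi_{sf})+\text{a holomorphic function},
\]
and the bracket vanishes at $t=0$. For $y_2f$ the first term changes sign, and for $y_if$ with $i\ge3$ it is absent. This proves the claim.

Hence $\omega_fu=O(t)$ for the solutions $t^gu$ of Lemma~\ref{local}, and $\omega_fu=O(t^{-1})$ for the solutions $t^{-g}u$. In particular, the pole of $\omega_f$ is at most simple. Write $H_1=P/t+h+O(t)$. For a solution $t^g(u_0+tu_1+\cdots)$ the vector $u_0$ is an arbitrary $P$-invariant vector, and
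\[
u_1=Lu_0,\qquad L=g(1+g-gP)^{-1}h.
\]
The condition $\omega_fu=O(t)$ is then exactly~\eqref{ab}.

The Laurent coefficients of $\omega_f$ are polynomials in $g$, and $L$ is regular for $g\ne-1/2$. So the statement extends to all $g\ne-1/2$ by continuity.
\end{proof}

The following proposition is the main step. It is proved by counting zeros of a Wronskian.

\begin{proposition}\label{const}
Let $g\notin\QQ\cap[-1,0]$. The span of the covectors $\omega_f$, $f\in\cP$, has the same dimension over $\CC$ as over the field of meromorphic functions.
\end{proposition}

\begin{proof}
Let $W$ be the span over meromorphic functions and $\ell=\dim W$. Order a homogeneous basis of $\cP$ by non-decreasing degree. Keep those elements whose covector is not a meromorphic combination of the preceding ones, and call them $f_1,\dots,f_\ell$. Then
\begin{equation}\label{coef}
\omega_f=\sum_{b=1}^{\ell}a_b^f\,\omega_{f_b},\qquad a_b^f=0\ \text{ if }\deg f_b>\deg f.
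\end{equation}
We must show that the meromorphic functions $a_b^f$ are constant. We prove that they do not depend on $z_1$; the other variables are treated in the same way.

Put $\Omega=\omega_{f_1}\wedge\dots\wedge\omega_{f_\ell}$. Fix generic $z_2,\dots,z_N$ and regard everything as a function of $z_1$. The polynomial $E_1f_b-f_b$ has lower degree than $f_b$. So~\eqref{symf} gives
\begin{equation}\label{Omper}
\Omega(z_1+1)=\Omega(z_1)\,{\textstyle\bigwedge^\ell}\wh A_1,\qquad
\Omega(z_1+\tau)=e^{-\ell\chi_1}\Omega(z_1)\,{\textstyle\bigwedge^\ell}\wh B_1.
\end{equation}
The order of a vector function at a point means the least order of its components. Let $\delta$ be the sum of the orders of $\Omega$ over $\CC/\Gamma$, and put $\lambda=\ell(N-1)/n$. We obtain three relations for $\delta$.

\emph{Upper bound.} Choose $M\ge1$ with $\wh A_1^M=\wh B_1^M=1$. A non-zero component of $\Omega$ is a meromorphic theta function for the lattice $M\Gamma$. By~\eqref{Omper} its divisor on $\CC/M\Gamma$ has degree $M^2\lambda$. Hence
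\begin{equation}\label{upper}
\delta\le\lambda.
\end{equation}

\emph{Sum of residues.} By~\eqref{recom} we have $\partial_1\Omega+g\,\Omega H_1=\xi\,\Omega$ with a scalar meromorphic function $\xi$; here $H_1$ acts as a derivation. By~\eqref{Hper} and~\eqref{Omper}, $\xi$ is $1$-periodic and $\xi(z_1+\tau)=\xi(z_1)-2\pi\ii c\lambda$. So its residues sum to $c\lambda$.

The leading coefficient of $\Omega$ at $z_1=z_j$ is decomposable and defines an $\ell$-dimensional subspace $W_j\subset V^*$. This subspace contains the value at $z_j$ of every holomorphic germ lying in $W$. Since $g\ne0$, the equation for $\Omega$ shows that $W_j$ is invariant under $P^{(1j)}$. Let $d_j$ be the trace of $P^{(1j)}$ on $W_j$, and put $d=\sum_{j\ge2}d_j$. The residue of $\xi$ at $z_j$ is the order of $\Omega$ plus $gd_j$. Off the diagonals it is the order of $\Omega$. Thus
\begin{equation}\label{res}
c\lambda=\delta+gd.
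\end{equation}

\emph{Lower bound.} We claim that the exterior product of any $\ell$ covectors $\eta_1,\dots,\eta_\ell$ of the form $\omega_f$ has order at least $d_j$ at $z_j$. Let $W_j^-$ be the $(-1)$-eigenspace of $P^{(1j)}$ in $W_j$ and $\ell_-=\dim W_j^-$, so that $d_j=\ell-2\ell_-$.

After a constant linear change, $\eta_1,\dots,\eta_p$ have linearly independent residues and the other $\eta_b$ are regular. By~\eqref{ab}, these residues and the values at $z_j$ of the other $\eta_b$ all lie in $W_j^-$. We may subtract multiples of $t\eta_1,\dots,t\eta_p$ from the regular covectors and make a constant linear change among them. In this way we arrange that at most $\ell_--p$ of the regular covectors are non-zero at $z_j$. The order of the product is then at least
\[
-p+(\ell-p)-(\ell_--p)\ge\ell-2\ell_-,
\]
as claimed. By~\eqref{symf} the claim holds at all points of $z_j+\Gamma$. Since $\Omega$ is holomorphic elsewhere,
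\begin{equation}\label{lower}
\delta\ge d.
\end{equation}

Now~\eqref{res} reads $g(\lambda-d)=\delta-\lambda$. If $\lambda>d$, then~\eqref{upper} and~\eqref{lower} show that $g$ is a rational number from $[-1,0]$, which is excluded. Hence $d=\delta=\lambda$. So $\Omega$ has order exactly $d_j$ on $z_j+\Gamma$ and has no other zeros. Replacing $\omega_{f_b}$ by $\omega_f$ in $\Omega$ gives $a_b^f\Omega$. By the claim, $a_b^f$ is therefore an entire function of $z_1$. By~\eqref{symf} it is $1$-periodic.

Finally we use induction on $\deg f$. Shifting~\eqref{coef} by $\tau$ gives
\[
\omega_{E_1f}=\sum_b a_b^f(z_1+\tau)\,\omega_{E_1f_b}.
\]
By the induction hypothesis $\omega_{E_1f}-\omega_f$ is a constant combination of the $\omega_{f_b}$. Likewise, for $\deg f_b\le\deg f$, the covector $\omega_{E_1f_b}-\omega_{f_b}$ is a constant combination of the $\omega_{f_{b'}}$ with $b'<b$. So if $a_{b'}^f$ is constant for all $b'>b$, then $a_b^f(z_1+\tau)-a_b^f(z_1)$ is constant. In that case $\partial_1a_b^f$ is an entire elliptic function, so $a_b^f$ is affine. Being $1$-periodic, it is constant. Descending induction on $b$ finishes the proof.
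\end{proof}

\subsection{Matsuo--Cherednik correspondence}\label{s33}

Consider the scalar system
\begin{equation}\label{higher}
\sum_i\partial_i\varphi=0,\qquad D_{q_1}\varphi=\dots=D_{q_N}\varphi=0.
\end{equation}
All solutions below are germs at a point outside the diagonals.

\begin{theorem}\label{th2}
For every $g\in\CC$ the map $\Psi\mapsto\omega\Psi$ sends solutions of~\eqref{KZ} to solutions of~\eqref{higher}. If $g\notin\QQ\cap[-1,0]$, then it is an isomorphism
\begin{itemize}
\item for each fixed $\tau$, from the $V$-valued solutions of~\eqref{KZ} onto the solutions of~\eqref{higher};
\item from the $V$-valued solutions of \eqref{KZ}, \eqref{KZt} onto the solutions of the Calogero--Moser equation~\eqref{CM} which satisfy~\eqref{higher}.
\end{itemize}
All these spaces then have dimension $n^{N-1}$.
\end{theorem}

\begin{proof}
Let $g\notin\QQ\cap[-1,0]$ and fix $\tau$. Consider the subspace $I=\{f\in\cP\mid\omega_f=0\}$. It is proper, since $\omega_1=\omega\ne0$.

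By~\eqref{symf}, $I$ is stable under $s_{ij}$ and $E_i$. The operator $E_i$ is locally unipotent with logarithm $-2\pi\ii KT_i$, and $K\ne0$. So $I$ is stable under $T_i$. By~\eqref{recom} it is then stable under $y_i$. Lemma~\ref{BEG} gives $I\subset J$. On the other hand, by Proposition~\ref{const} the codimension of $I$ equals $\ell\le\dim V=n^{N-1}$. Therefore
\[
I=J,\qquad \ell=n^{N-1}.
\]

The first equality gives $\omega_{q_i}=0$, that is, equations~\eqref{higher}. Since $\omega_{q_i}$ is polynomial in $g$, they hold for all $g$. The second equality says that the $\omega_f$ span $V^*$ at a generic point. If $\omega\Psi=0$, then $\omega_f\Psi=D_f(\omega\Psi)=0$ for all $f$, whence $\Psi=0$. So the map is injective.

The principal symbols of the operators $D_{q_i}$ generate $J$. Choose $n^{N-1}$ monomials which form a basis of $\cP/J$. By induction on the order, every derivative of a solution of~\eqref{higher} is a combination of the corresponding $n^{N-1}$ derivatives, with holomorphic coefficients independent of the solution. Thus~\eqref{higher} has at most $n^{N-1}$ independent solutions, which proves the first isomorphism.

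Since $K\ne0$, a holomorphic solution of~\eqref{CM} is determined by its restriction to one value of $\tau$. The second isomorphism now follows from the first one, Lemma~\ref{flat} and Theorem~\ref{th1}.
\end{proof}

The proof also gives the inverse map. If $f_1,f_2,\dots$ represent a basis of $\cP/J$, then $\Psi$ is recovered from $\varphi$ by solving the linear equations $\omega_{f_b}\Psi=D_{f_b}\varphi$. In terms of connections this means the following.

\begin{corollary}
For $g\notin\QQ\cap[-1,0]$ the formula $v(f)=\omega_f\Psi$ is a gauge equivalence between the elliptic KZ system~\eqref{KZ} on $V$ and the KZB system $\partial_iv=vY_i$ of~\cite{CEE} on $(\cP/J)^*$, whose coupling constant is $g+1$.
\end{corollary}

\begin{remark}
At a fixed generic point $(z,\tau)$ the determinant of the covectors $\omega_{f_b}$ is a non-zero polynomial in $g$. Hence the second isomorphism of Theorem~\ref{th2} fails for at most finitely many $g\in\QQ\cap[-1,0]$.
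\end{remark}

\subsection{The $\mathfrak{sl}_2$ case and the two-particle case}\label{s34}

Let $n=2$ and let $N$ be odd. Then $r(z)$ is, up to a scalar term, the classical $r$-matrix of the $XYZ$ model, and $q_i=y_i^2-\frac1N\sum_jy_j^2$. The recursion~\eqref{rec} gives
\begin{gather*}
D_{y_i}=\partial_i-c\sum_{j\ne i}\rho(z_{ij}),\\
D_{y_i^2}=\partial_i\circ D_{y_i}-c\sum_{j\ne i}\rho(z_{ij})D_{y_j}+\frac{c^2N}{2}\sum_{j\ne i}\sigma_1(z_{ij}).
\end{gather*}
So for $g\notin\QQ\cap[-1,0]$ the KZ system with $2^{N-1}$ components is equivalent to equation~\eqref{CM} with $K=cN/2$, together with the second order equations
\[
D_{y_1^2}\varphi=\dots=D_{y_N^2}\varphi
\]
for one translation invariant function $\varphi$.

Now let $N=2$ and let $n$ be odd. In the variable $t=z_{12}$, equation~\eqref{CM} is the non-stationary Lam\'e equation
\[
\frac{4\pi\ii c}{n}\,\partial_\tau\varphi=\varphi''-c(c-1)\wp(t)\varphi,
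\]
and~\eqref{higher} is the ordinary differential equation $D_{y_1^n}\varphi=0$. For $n=3$ put $a=c/3$ and $\varphi=\theta(t)^aF$. Three steps of the recursion give the equation of Halphen type
\[
F'''-12a^2\wp\,F'+2a(1+a)(1-4a)\wp'\,F=0.
\]

\section{Conclusion}

We have obtained both parts of the Matsuo--Cherednik theorem for the elliptic KZ system: a map to the scalar Calogero--Moser model, and a description of its image by higher order equations. Two features distinguish the elliptic case. The constant covector is replaced by the theta series~\eqref{omega}. The eigenvalue problem is replaced by an evolution in $\tau$, whose parameter $K=cN/n$ is determined by the rank and the number of points. The isomorphism holds, in particular, for all $g>0$.

The construction requires $n$ and $N$ to be coprime and the twist of the $r$-matrix to be $e^{2\pi\ii N/n}$. Thus each Belavin $r$-matrix is covered for the numbers of points in one residue class modulo $n$. We have not treated the other residue classes, nor the dynamical KZB equations, which are the natural candidates when $n$ and $N$ have a common divisor. We have also not determined which of the rational values $g\in[-1,0]$ are exceptional.

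\end{document}
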